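# Exact power of the classical multivariate tests: polynomial-time algorithms, and #P-hardness for the largest eigenvalue of real noncentral Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the four classical MANOVA tests have an efficiently computable power. For real Gaussian data, the distribution of Wilks' statistic under an alternative of any rank can be computed in time polynomial in the dimensions, the signal strength and the number of digits. The same task is #P-hard for Roy's largest root, the Lawley–Hotelling trace and Pillai's trace. It is also #P-hard for the largest eigenvalue of a real noncentral Wishart matrix. Hence, unless $\mathrm P=\mathrm P^{\#\mathrm P}$, the Pfaffian formulas for the null distribution of the largest root have no efficient extension to general alternatives. For alternatives of bounded rank we give a polynomial-time algorithm. These results rest on a dichotomy: the terms of the hypergeometric series ${}_uF_v$ of a real matrix argument are computable in polynomial time if $u\le2$ and $v\le1$, and are #P-hard otherwise.

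## 1. Introduction

In multivariate analysis of variance (MANOVA) and canonical correlation analysis, the power of a test is a tail probability for a function of the eigenvalues of non-null Wishart matrices [1, 2]. The standard statistics are those of Roy, Lawley–Hotelling, Pillai and Wilks.

Under the null hypothesis, Chiani [3, 4] expressed the cumulative distribution function (CDF) of the largest root as a Pfaffian with recursively computable entries. For complex data, the noncentral Wishart case has a determinantal formula [5]. For real data with a general covariance, reductions to Pfaffians or to invariant matrix integrals appear in [6] (rank one) and [7].

For real noncentral matrices, the exact results are series of zonal polynomials [8, 9, 10]. Johnstone and Nadler [11] describe the distribution of Roy's statistic under the alternative as a longstanding open problem, and approximate it for rank one. Exact rank-one series are summed in [12]. The general numerical methods are not polynomial. The algorithm of Koev and Edelman [13] costs $\exp(O(\sqrt k))$ in the truncation degree $k$, and the holonomic gradient method [14, 15] solves a system of size $2^p$ in dimension $p$. Laplace approximations [16] are fast but have a fixed error.

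Here we show where an efficient exact method exists, and where one would contradict a standard conjecture of complexity theory. We know of no earlier hardness result for the power of a multivariate test. The closest ones concern monomial symmetric polynomials [17, 18]. The contributions are as follows.

- **Theorem 1:** a polynomial-time algorithm for the terms of ${}_2F_1$ of a real matrix argument and of its confluent forms.
- **Theorem 2:** polynomial-time algorithms for the power of Wilks' test at any rank, and of Roy's test at bounded rank.
- **Theorem 3 (main result):** the CDF of the largest eigenvalue of a real noncentral Wishart matrix is #P-hard. So are the powers of the tests of Roy, Lawley–Hotelling and Pillai, both in MANOVA and in canonical correlation analysis.
- **Theorem 4:** every series ${}_uF_v$ not covered by Theorem 1 is #P-hard.

To *compute* a real number means to output it with error at most $2^{-\tau}$. Dimensions, degrees and $\tau$ are written in unary, and other inputs are rational numbers in binary. "Poly" denotes a polynomial in the input size. We prove #P-hardness by computing the permanent of a 0/1 matrix [19] in polynomial time with an oracle for the problem. The hardness thus concerns exact methods, whose cost is polynomial in the number of digits. It does not affect simulation, whose cost is polynomial in $2^\tau$.

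We write $|\cdot|$ for the determinant of a matrix and for the size of a partition, $\operatorname{etr}=\exp\operatorname{tr}$, and $\Gamma_p$ for the multivariate gamma function. Further, $\Delta$ is the Vandermonde product, $\mathrm{CT}$ is the constant term, and $[x^l]$ extracts a coefficient. The partition with $R$ parts equal to $S$ is $(S^R)$.

## 2. Non-null distributions and zonal polynomials

### 2.1. Zonal polynomials

Let $P_\kappa$ be the monic Jack polynomial with parameter $\theta$, that is $\alpha=1/\theta$ in [20, VI.10]. We take $\theta=1/2$, the zonal case, except that a tilde indicates $\theta=2$. The *content* of the box $(i,j)$ is $\gamma(i,j)=j-1-\theta(i-1)$. With products over the boxes of $\kappa$, put
$$(t)_\kappa=\prod(t+\gamma),\qquad h_\kappa=\prod(\mathrm{arm}+\theta\,\mathrm{leg}+\theta),\qquad h'_\kappa=\prod(\mathrm{arm}+\theta\,\mathrm{leg}+1),$$
and $Q_\kappa=(h_\kappa/h'_\kappa)P_\kappa$. The usual zonal polynomial is $C_\kappa=|\kappa|!\,Q_\kappa/h_\kappa$.

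A *specialization* $X$ assigns rational values to the power sums $p_1,p_2,\dots$. Specializations are added and subtracted through their power sums, and a matrix is identified with its list of eigenvalues. With $G_X(z)=\exp(\theta\sum_j p_j(X)z^j/j)$ we have
$$\prod_iG_X(z_i)=\sum_\kappa Q_\kappa(X)P_\kappa(z),\qquad P_\kappa(I_N)=\frac{(\theta N)_\kappa}{h_\kappa}.\tag{1}$$
The *term of degree $k$* of ${}_uF_v(a_1,\dots,a_u;b_1,\dots,b_v;X)$ is
$$f_k=\sum_{|\kappa|=k}\frac{\prod_i(a_i)_\kappa}{\prod_j(b_j)_\kappa}\,\frac{Q_\kappa(X)}{h_\kappa}.\tag{2}$$
Multiplied by $\prod_j(b_j)_{(k^k)}$, it is a polynomial in the parameters.

We need three further facts. First, by [21],
$$e^{p_1}P_\kappa=\sum_\lambda\frac{P^*_\kappa(\lambda)}{h'_\lambda}P_\lambda,\tag{3}$$
where the shifted Jack polynomial $P^*_\kappa(\lambda)$ vanishes unless $\kappa\subseteq\lambda$. It is a polynomial in
$$p^*_j(\lambda)=\sum_i\big[(\lambda_i-i/2)^j-(-i/2)^j\big].$$
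If $p^*_j$ has weight $j$, its weight is $|\kappa|$, and its top part is $P_\kappa$ with $p_j$ replaced by $p^*_j$. In particular the coefficient of $(p_1^*)^{|\kappa|}$ is $2^{-|\kappa|}/h_\kappa$.

Second, let $V\sim\mathrm{Beta}_N(\alpha,\beta)$, with density proportional to $|V|^{\alpha-(N+1)/2}|I-V|^{\beta-(N+1)/2}$ on $0<V<I$. Then [2, §7.2]
$$\mathbb E P_\kappa(V)=\frac{(N/2)_\kappa(\alpha)_\kappa}{h_\kappa(\alpha+\beta)_\kappa}.\tag{4}$$
For the density proportional to $|V|^{\alpha-(N+1)/2}\operatorname{etr}(-V)$, the same holds without $(\alpha+\beta)_\kappa$.

Third, the boxes of a given content form a chain $(i,j),(i+2,j+1),\dots$, and every partition contains an initial segment of it. This gives the following rule.

**(C)** A partition $\lambda$ contains a box $\square$ if and only if the order of the zero of $(t)_\lambda$ at $t=-\gamma(\square)$ is at least the position of $\square$ in its chain.

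### 2.2. The three noncentral models

Let $n,\nu\ge p$, and set
$$a=\frac n2,\qquad b=\frac p2,\qquad c=a+b+\frac12,\qquad d=\frac{n+\nu}2,\qquad q=\frac{\nu-p-1}2 .$$
Each model has a diagonal matrix $B$ of sample roots and a diagonal parameter $Y\ge0$. We index the models by $\sigma$.

- $\sigma=0$: $H\sim W_p(n,I,\Omega)$ is noncentral Wishart, $B$ holds the eigenvalues of $H/2$, and $Y=\Omega/2$.
- $\sigma=1$ (MANOVA): $E\sim W_p(\nu,I)$ is independent of $H$, $B$ holds the eigenvalues of $(H+E)^{-1}H$, and $Y=\Omega/2$.
- $\sigma=2$: $B$ and $Y$ hold the squared sample and population canonical correlations between $p$ and $n$ variables, with $n+\nu$ degrees of freedom.

Roy's statistic is $\max_iB_i$. For $\sigma\ge1$, the statistics of Pillai, Lawley–Hotelling and Wilks are $\operatorname{tr}B$, $\operatorname{tr}B(I-B)^{-1}$ and $|I-B|$.

When $Y=0$, $B$ is distributed as the spectrum of a matrix with density proportional to $|B|^{a-(p+1)/2}w(B)$. Here $w(B)=\operatorname{etr}(-B)$ for $\sigma=0$, and $w(B)=|I-B|^q$ on $0<B<I$ for $\sigma\ge1$. Write $\mathbb E_0$ for this null expectation.

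Let $D(Y)=\operatorname{etr}(-Y)$ for $\sigma\le1$, and $D(Y)=|I-Y|^d$ for $\sigma=2$. The joint densities of James [8] (see also [2, Ch. 10–11]) give, for any statistic $T$,
$$\Pr\{T\le x\}=D(Y)\sum_{k\ge0}\varphi_k(x),\qquad \varphi_k(x)=\sum_{|\kappa|=k}\frac{(d)_\kappa^\sigma\,Q_\kappa(Y)}{(a)_\kappa(b)_\kappa}\,\mathbb E_0\big[\mathbf 1_{T\le x}P_\kappa(B)\big].\tag{5}$$
Dropping the indicator and using (4), we get
$$0\le\varphi_k(x)\le[s^k]\,D(sY)^{-1}.\tag{6}$$

For Roy's statistic, substitute $B=xV$ with $V\sim\mathrm{Beta}_p(a,(p+1)/2)$. Then $\varphi_k(x)=Kx^{ap}\psi_k(x)$, where
$$\psi_k(x)=\sum_{|\kappa|=k}\frac{(d)_\kappa^\sigma\,Q_\kappa(Y)}{(a)_\kappa(b)_\kappa}\,\mathbb E\big[w(xV)P_\kappa(xV)\big].\tag{7}$$
The constant is $K=\Gamma_p(\frac{p+1}2)/\Gamma_p(c)$ for $\sigma=0$, and has the extra factor $\Gamma_p(d)/\Gamma_p(\nu/2)$ for $\sigma\ge1$. By (4) and $(c)_\kappa\ge1$, for complex $x$ we have
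$$|\psi_k(x)|\le\frac{\big((d+k)^\sigma|x|\operatorname{tr}Y\big)^k}{k!}\,\sup_{0\le V\le I}|w(xV)|.\tag{8}$$

### 2.3. Two interpolation lemmas

We often recover a polynomial in a bounded number of variables, of poly degree, from its values on a grid. The same works for a rational function with known denominator. Its Laurent coefficients and limits are then known too.

In all our reductions the queries do not depend on earlier answers, and the output is a linear combination of the answers with coefficients at most $2^{\rm poly}$. The final result is an integer, so answers with poly many correct digits suffice.

**Lemma 1** (Bläser and Jindal [22]). *Let $f$ be a symmetric function of degree at most $m$, and let $y^0\in\mathbb Q^N$ have distinct coordinates, with $N\ge m$. The value of $f$ at any specialization can be computed in polynomial time from its values at rational points in a prescribed box around $y^0$.*

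*Proof.* Let $e^0$ and $e^1$ be the vectors of the first $N$ elementary symmetric functions at $y^0$ and at the target. There is a unique $y(\eta)\in\mathbb Q[[\eta]]^N$ with $y(0)=y^0$ whose elementary symmetric functions are $e^0+\eta(e^1-e^0)$. Newton iteration gives its truncation $\bar y(\eta)$ modulo $\eta^{m+1}$.

Now $f(y(\eta))$ is a polynomial of degree at most $m$ that agrees with $f(\bar y(\eta))$ modulo $\eta^{m+1}$. Interpolate the latter from small values of $\eta$, truncate, and set $\eta=1$. ∎

**Lemma 2.** *Let $f$ be analytic with $|f|\le2^\tau$ on $|z|\le\rho$, where $1/2\le\rho\le2^\tau$. Let $J\subset[0,\rho/8]$ be a given interval of length at least $2^{-\tau}$. The first $l$ Taylor coefficients of $f$ at $0$ can be computed from approximate values of $f$ on $J$, in time polynomial in $\tau$ and $l$.*

*Proof.* Fix $x_0\in J$. By Cauchy's estimates, the Taylor polynomial of degree $m$ at $x_0$ approximates $f$ on $|z|\le\rho/8$ within $2^{\tau+1}(2/7)^m$. For a suitable $m=O(\tau+l)$, its first $l$ coefficients at $0$ are therefore accurate enough. Divided differences with step $2^{-\rm poly}$ in $J$ give this polynomial to the required precision. ∎

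## 3. Exact computation in polynomial time

### 3.1. The Gauss hypergeometric function of a real matrix argument

The idea is to compute (2) at special parameters, where it is a Pfaffian, and then to interpolate in the parameters. The integral used below is of the type studied by Kaneko [23].

**Theorem 1.** *For $u\le2$ and $v\le1$, the term of degree $k$ of ${}_uF_v$ at any specialization $X$ can be computed exactly in polynomial time, as a rational function of the parameters.*

*Proof.* Consider ${}_2F_1(a_1,a_2;b_1;X)$ on the grid
$$a_1\in\{1,\dots,k+1\},\qquad a_2\in k+\tfrac32+\{0,\dots,k\},\qquad b_1\in3k+3+\{0,\dots,k^2\}.\tag{9}$$
Let $N=2a_1$ and $V\sim\mathrm{Beta}_N(a_2,b_1-a_2)$. By (1) and (4), $f_k=[s^k]\,\mathbb E\prod_iG_X(sV_i)$, where the $V_i$ are the eigenvalues of $V$.

On the grid, the eigenvalue weight $\omega(t)=t^{a_2-a_1-1/2}(1-t)^{b_1-a_2-a_1-1/2}$ is a polynomial. De Bruijn's identity [24] gives $f_k=[s^k]\operatorname{Pf}A(s)/\operatorname{Pf}A(0)$, where for $1\le i,j\le N$
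$$A_{ij}(s)=\int_0^1\!\!\int_0^1\operatorname{sgn}(y-x)\,x^{i-1}y^{j-1}\omega(x)\omega(y)\,G_X(sx)G_X(sy)\,dx\,dy.\tag{10}$$
Modulo $s^{k+1}$ the integrands are polynomials on each triangle, so the entries have rational coefficients that are easy to compute. The ratio of Pfaffians is the square root of $|A(s)|/|A(0)|$ with constant term $1$.

The polynomial $(b_1)_{(k^k)}f_k$ has degree at most $k$ in $a_1$ and in $a_2$, and at most $k^2$ in $b_1$. So it is determined by the grid (9). Finally, taking the coefficient of $a_i^k$ removes $a_i$, and taking $\lim_{b_1\to\infty}b_1^kf_k$ removes $b_1$. This gives the other series. ∎

**Algorithm 1.** Term of degree $k$ of ${}_2F_1$.

1. From $p_1(X),\dots,p_k(X)$, compute $G_X(z)$ modulo $z^{k+1}$.
2. At each point of (9), form $A(s)$ from (10) and compute $[s^k]\sqrt{|A(s)|/|A(0)|}$.
3. Multiply by $(b_1)_{(k^k)}$, interpolate in $(a_1,a_2,b_1)$, and divide by $(b_1)_{(k^k)}$.

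### 3.2. Wilks' test, and Roy's test for bounded rank

**Theorem 2.** *Allow the running time to depend polynomially also on $\operatorname{tr}Y$ if $\sigma\le1$, and on $1/(1-\|Y\|)$ if $\sigma=2$.*

*(a) For $\sigma=1,2$, the CDF of Wilks' statistic can be computed in polynomial time, for $Y$ of any rank.*

*(b) Fix $r\ge0$. For $\sigma=0,1,2$ and $\operatorname{rank}Y\le r$, the CDF of Roy's statistic at $x$ can be computed in time polynomial in the input size and in $x$ (if $\sigma=0$) or $1/(1-x)$ (if $\sigma\ge1$).*

*Proof.* By (6), polynomially many terms of (5) suffice. It remains to compute each $\varphi_k$.

(a) Weighting the null law by $|I-B|^\zeta$ replaces $\nu/2$ by $\nu/2+\zeta$. By (4) we obtain the classical formula (cf. [9])
$$\int x^\zeta d\varphi_k(x)=M(\zeta)\sum_{|\kappa|=k}\frac{(d)^\sigma_\kappa\,Q_\kappa(Y)}{(d+\zeta)_\kappa h_\kappa},\qquad M(\zeta)=\frac{\Gamma_p(\nu/2+\zeta)\Gamma_p(d)}{\Gamma_p(\nu/2)\Gamma_p(d+\zeta)}.$$
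The sum is a term of ${}_1F_1$ or ${}_2F_1$, so Theorem 1 gives it as a rational function of $\zeta$.

If $np$ is even, $M$ is rational, and we put $Z=1$. If $np$ is odd, the gamma factors telescope, and $M$ is a rational function times $\mathbb EZ^\zeta$ with $Z\sim\mathrm{Beta}(\nu/2,1/2)$. In both cases the Mellin transform is $R(\zeta)\,\mathbb EZ^\zeta$, where $R$ is rational, bounded at infinity, and has its poles in $-\frac12\{1,2,\dots\}$.

By partial fractions, $R$ is the Mellin transform of a signed measure on $(0,1]$. On $(0,1)$, its distribution function $\Phi$ is an explicit combination of terms $y^\beta(\log y)^j$. We have $\varphi_k(x)=\mathbb E\,\Phi(x/Z)$. For $np$ odd this leaves integrals of $z^\beta(\log z)^j(1-z)^{-1/2}$. Split them at $1/2$ and expand in powers of $z$ and of $1-z$, respectively. Both series converge geometrically.

(b) Let $U$ be the specialization with $p_1=-2$ and all other $p_j=0$ if $\sigma=0$, and with all $p_j=-2q$ if $\sigma\ge1$. Then $w(xV)=\prod_iG_U(xV_i)$. For $y=(y_1,\dots,y_r)$, equations (1) and (4) give
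$$\sum_\kappa Q_\kappa(y)\,\mathbb E\big[w(xV)P_\kappa(xV)\big]={}_2F_1\big(a,b;c;x(y+U)\big).$$
Theorem 1 and interpolation in $y$ give the coefficient of $x^l$ on the right.

There are at most $(l+1)^r$ partitions with at most $r$ parts and size at most $l$. Their polynomials $Q_\kappa(y)$ are computed by the branching rule, as in [13]. Expanding in this basis yields $[x^l]\,\mathbb E[w(xV)P_\kappa(xV)]$ for every $\kappa$ that contributes to (7).

Finally, apply (8) on the circle of radius $2x$ if $\sigma=0$, or $(1+x)/2$ if $\sigma\ge1$. It shows that polynomially many Taylor coefficients of $\psi_k$ suffice. ∎

**Remark 1.** The other two cases in James's classification have a central $H\sim W_p(n,\Sigma)$. Their known CDFs [2, §9.7; 15] are
$$\Pr\{H\le xI\}=K|Z|^a\,{}_1F_1(a;c;-Z),\qquad Z=x\Sigma^{-1}/2,$$
$$\Pr\{H\le xE\}=K|Z|^a\,{}_2F_1(a,-q;c;Z),\qquad Z=x(\Sigma+xI)^{-1},$$
with $K$ as for $\sigma=0$ and $\sigma=1$, respectively. Both series equal $\mathbb E\,w(ZV)$. By Theorem 1 and the same Cauchy estimates, they are computable in time polynomial in the input size and in $\|Z\|$ or $1/(1-\|Z\|)$.

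## 4. Hardness of the largest root and of the trace statistics

**Theorem 3.** *Given $p,n,\nu,Y,x$ and $\tau$, it is #P-hard to compute $\Pr\{T\le x\}$ in each of the following cases:*

*(a) $T$ is Roy's statistic and $\sigma=0$, $1$ or $2$;*

*(b) $T$ is Pillai's trace and $\sigma=1$ or $2$;*

*(c) $T$ is the Lawley–Hotelling trace and $\sigma=1$ or $2$.*

*This holds even if $0\le Y\le I/2$. In (a) it holds even if the size of the test with threshold $x$ must lie in a fixed interval $(\alpha_1,\alpha_2)$, where $0<\alpha_1<\alpha_2<1$.*

*Proof.* We use the oracle to compute the term of degree $k$ of ${}_0F_2$, which is #P-hard by Theorem 4 below. By Lemma 1 it suffices to do this at a matrix $0\le Y\le I/2$. We pad $Y$ with zeros to any required dimension $p$.

All queries have $p$ even and $n,\nu$ odd, with $n,\nu\ge p+3$. Thus $q$ and $a-(p+1)/2$ are positive integers. Put
$$\pi_\lambda=\frac{(a)_\lambda(b)_\lambda}{h_\lambda h'_\lambda},\qquad \Theta_j(\lambda)=\sum_{|\kappa|=k}\frac{P_\kappa^*(\lambda)\,(d)_\kappa^j\,Q_\kappa(Y)}{(a)_\kappa(b)_\kappa}.$$
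The product $\pi_\lambda\Theta_j(\lambda)$ is a polynomial in $a,b,d$, because only $\kappa\subseteq\lambda$ contribute.

*Step 1: the functions $\varphi_k$.* By (5), replacing $Y$ by $sY$ and dividing by $D(sY)$ gives $\sum_ks^k\varphi_k(x)$. By (6) this is at most $2^{\rm poly}$ on $|s|\le1$. So Lemma 2 gives $\varphi_k(x)$ at any admissible threshold.

*Step 2: three sums over partitions.* For $k\le l\le p$ we compute, in the three cases,
$$A_{\rm R}=\sum_{|\lambda|=l}\frac{\pi_\lambda\Theta_0(\lambda)}{(c)_\lambda},\qquad A_{\rm P}=\sum_{|\lambda|=l}\frac{\pi_\lambda\Theta_\sigma(\lambda)}{(d)_\lambda},\qquad A_{\rm L}=\sum_{|\lambda|=l}(d)_\lambda\pi_\lambda\Theta_{\sigma-1}(\lambda).\tag{11}$$

(a) We first find an interval of admissible thresholds. By Markov's inequality for $\operatorname{tr}B$ or $\operatorname{tr}B(I-B)^{-1}$, these thresholds satisfy $x\le\mathrm{poly}$ if $\sigma=0$, and $1/(1-x)\le\mathrm{poly}$ if $\sigma\ge1$. In this range the null CDF $Kx^{ap}\psi_0(x)$ has derivative at most $2^{\rm poly}$. Bisection, using Theorem 2(b) with $r=0$, therefore finds an admissible interval $J$ of length at least $2^{-\rm poly}$, with $x\ge2^{-\rm poly}$ on $J$.

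The function $\psi_k$ is entire and satisfies (8). So Lemma 2 gives $[x^l]\psi_k$ from its values on $J$. For $\sigma=0$, equations (3), (4) and (7) show that this coefficient is $(-1)^{l-k}A_{\rm R}$.

For $\sigma\ge1$ and fixed $n,p$, the coefficient is a polynomial in $q$ of degree at most $l-k+\sigma k$. Indeed $d=q+c$, and $[x^j]\,|I-xV|^q$ has leading term $(-q\operatorname{tr}V)^j/j!$. Its coefficient at $q^{l-k+\sigma k}$ is again $(-1)^{l-k}A_{\rm R}$, and we obtain it by varying $\nu$.

(b) The null density is a polynomial on the simplex $1\ge B_1\ge\dots\ge B_p\ge0$, whose vertices have traces $0,1,\dots,p$. Hence $\varphi_k$ is a polynomial of poly degree on each interval $[j,j+1]$. Interpolation on each interval gives its moments. By (3) and (4),
$$\int x^{l-k}\,d\varphi_k(x)=(l-k)!\,A_{\rm P}.$$

(c) The matrix $F=B(I-B)^{-1}$ has null density
$$\frac{\Gamma_p(d)}{\Gamma_p(a)\Gamma_p(\nu/2)}\,|F|^{a-(p+1)/2}|I+F|^{-d}.$$
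Apply (3) to $-FZ$ and integrate against $|Z|^{d-(p+1)/2}\operatorname{etr}(-Z)$ over $Z>0$. By the Laplace transform of zonal polynomials [2, §7.2], for $\|F\|<1$,
$$(d)_\kappa|I+F|^{-d}P_\kappa(B)=\sum_\lambda(-1)^{|\lambda|-k}(d)_\lambda\frac{P^*_\kappa(\lambda)}{h'_\lambda}P_\lambda(F).$$
Integrating over $\operatorname{tr}F\le x<1$ gives Constantine's form of series [10]:
$$\varphi_k(x)=\frac{\Gamma_p(d)}{\Gamma_p(\nu/2)}\sum_{l\ge k}\frac{(-1)^{l-k}A_{\rm L}\,x^{ap+l}}{\Gamma(ap+l+1)}.$$
After the substitution $F\to xF$, the function $x^{-ap}\varphi_k(x)$ is an integral over $\operatorname{tr}F\le1$. For complex $|x|\le1/2$, the eigenvalues of $xF(I+xF)^{-1}$ have modulus at most $1$, and $|I+xF|^{-d}$ has modulus at most $2^{pd}$. So this function is analytic and at most $2^{\rm poly}$ there, and Lemma 2 gives $A_{\rm L}$.

*Step 3: isolating one partition.* The sums (11) are rational functions of $a,b,d$, with denominators dividing $(c)_{(l^l)}$ or $(d)_{(l^l)}$. We recover them from a grid of values of $(p,n,\nu)$. From now on $a,b,d$ are free variables, and $c=a+b+1/2$.

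In each case we choose a family of partitions $\lambda(t)$, indexed by an integer $t$, and take $l=|\lambda(t)|$.

(a) Let $a_0\in\frac13+\mathbb Z$ and $b_0\in-\frac13+\mathbb Z$. For $t>|a_0+b_0|$ put $R=2(t+a_0+b_0)$ and $\lambda(t)=(t^R)$. Then $a_0+b_0+\frac12=-\gamma(R,t)$.

No other partition of $l$ contains the box $(R,t)$. Set $a=a_0$ and let $b\to b_0$. By (C), $(c)_{\lambda(t)}A_{\rm R}$ tends to $\pi_{\lambda(t)}\Theta_0(\lambda(t))$.

(b) Take $(a,b)=(a_0,b_0)$ as in (a), and $\lambda(t)=(t^t)$. Let $d\to-\gamma(t,t)=(1-t)/2$. For the same reason, $(d)_{\lambda(t)}A_{\rm P}$ tends to $\pi_{\lambda(t)}\Theta_\sigma(\lambda(t))$.

(c) Take $(a,b)=(-S,R/2)$ with integers $R,S>3k+1$. Then $(a)_\kappa(b)_\kappa\neq0$ for $|\kappa|=k$, while $\pi_\lambda=0$ unless $\lambda\subseteq(S^R)$. For $1\le t\le3k+1$ put $\lambda(t)=(S^t,t^{R-t})$.

Every other partition of $l$ inside $(S^R)$ contains the box $(t+1,t+1)$. Let $d\to-\gamma(t+1,t+1)=-t/2$. By (C), $A_{\rm L}/(d)_{\lambda(t)}$ tends to $\pi_{\lambda(t)}\Theta_{\sigma-1}(\lambda(t))$.

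In all cases $\pi_{\lambda(t)}\ne0$ is explicit. So we know $\Theta_j(\lambda(t))$, where $j=0$, $\sigma$ or $\sigma-1$.

*Step 4: the leading coefficient in $t$.* The parts of $\lambda(t)$ and their multiplicities are affine in $t$. Hence $p^*_i(\lambda(t))$ is a polynomial in $t$ of degree at most $i+1$. In particular $p_1^*(\lambda(t))=\epsilon t^2+O(t)$, with $\epsilon=2,1,-1$ in the three cases.

Among monomials of weight at most $k$, only $(p_1^*)^k$ can reach degree $2k$ in $t$. So $P^*_\kappa(\lambda(t))$ has leading term $(\epsilon/2)^kt^{2k}/h_\kappa$. In cases (b) and (c), $(d)_\kappa$ has leading term $(-t/2)^k$.

Thus $\Theta_j(\lambda(t))$ is a polynomial in $t$ of degree at most $(2+j)k$, which we interpolate. Its coefficient at $t^{(2+j)k}$ is a known nonzero multiple of
$$\sum_{|\kappa|=k}\frac{Q_\kappa(Y)}{h_\kappa(a)_\kappa(b)_\kappa}.$$
This is the term of degree $k$ of ${}_0F_2(a,b;Y)$. We have it on a grid of pairs $(a,b)$, and therefore as a rational function. ∎

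**Corollary 1.** *Unless $\mathrm P=\mathrm P^{\#\mathrm P}$, none of the CDFs in Theorem 3 is a sum of polynomially many determinants or Pfaffians of polynomial order whose entries are computable in polynomial time.*

*Proof.* Such a formula could be evaluated in polynomial time. ∎

## 5. Hardness of the remaining hypergeometric functions

**Theorem 4.** *Fix $u,v$ with $u\ge3$ or $v\ge2$. It is #P-hard to compute the term of degree $k$ of ${}_uF_v$, given $k$, rational parameters and a rational diagonal matrix.*

The proof is a chain of three reductions, one in each subsection.

### 5.1. From the series to zonal polynomials with two distinct parts

Removing parameters as in Theorem 1, we may assume that the series is ${}_0F_2$ or ${}_3F_0$. By interpolation we know (2) as a rational function of the parameters. Let
$$\kappa=(S^r,s^{R-r}),\qquad S>s\ge1,\qquad R>r\ge1,\qquad k=|\kappa|.$$
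We extract $Q_\kappa(X)$.

For ${}_0F_2$, expand at $b_1=-\gamma(r,S)$ and $b_2=-\gamma(R,s)$. Take the Laurent coefficient whose two pole orders are those of the summand $\kappa$. By (C), a partition can contribute only if it contains both boxes $(r,S)$ and $(R,s)$. It then contains $\kappa$, and so equals $\kappa$.

For ${}_3F_0$, expand at the points $a_i=-\gamma(\square_i)$, where the $\square_i$ are $(1,S+1)$, $(r+1,s+1)$ and $(R+1,1)$. Take the Taylor coefficient whose three orders are the orders of vanishing of the summand $\kappa$. By (C), a partition can contribute only if it avoids all three boxes. It is then contained in $\kappa$, and so equals $\kappa$.

In both cases we obtain a known nonzero multiple of $Q_\kappa(X)$. By Lemma 1, $X$ may be any specialization. Macdonald's duality [20, VI.10] states that
$$\tilde Q_{\kappa'}(X)=P_\kappa(X^*),\qquad p_j(X^*)=2(-1)^{j-1}p_j(X).$$
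So we can evaluate $\tilde Q_\lambda$ at any specialization whenever $\lambda$ has exactly two distinct parts.

### 5.2. From zonal polynomials to a two-component integral

Let $g_1,g_2$ be linear forms on polynomials in one variable, given by their moments. Define
$$\Psi=\Delta(z)^4\Delta(v)^4\prod_{i=1}^{N_1}\prod_{j=1}^{N_2}(z_i-v_j)^2,\qquad \mathcal Z=\big(g_1^{\otimes N_1}\otimes g_2^{\otimes N_2}\big)(\Psi),\tag{12}$$
where $g_1$ acts on the $z_i$ and $g_2$ on the $v_j$. The polynomial $\Psi$ is a Halperin wave function [25]. We now compute $\mathcal Z$ for any $N_1,N_2\ge1$. The integral representation of Jack polynomials that we use is standard; see [26].

Write $\mathcal T^g_N[f]=g^{\otimes N}(\Delta(z)^4f(z))$, and
$$\delta_N=\Delta(z)^4\prod_iz_i^{-2(N-1)},\qquad d_N=\mathrm{CT}\,\delta_N=\frac{(2N)!}{2^N}.$$
The $\tilde P_\mu$ in $N$ variables are orthogonal for the weight $\delta_N$ on the torus. Their norms are given by [20, VI.10]
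$$\mathrm{CT}\big[\delta_N\tilde P_\mu(1/z)\tilde Q_\mu(z)\big]=d_N\beta_\mu,\qquad \beta_\mu=\prod_{(i,j)\in\mu}\frac{2N+j-2i+1}{2N+j-2i}.$$
Apply (1) with $\theta=2$ at $1/z$, multiply by $\delta_N\tilde Q_\mu(z)\prod_iz_i^L$, and take the constant term. For $\mu$ with at most $N$ parts this gives
$$d_N\beta_\mu\,\tilde Q_{(L^N)+\mu}(X)=\mathcal T^g_N[\tilde Q_\mu],\qquad g(z^j)=[t^{\,j+L-2N+2}]\,\tilde G_X(t).\tag{13}$$
For $L=2N-1$, every form $g$ arises from a suitable $X$.

Fix $\mu=(S^{N_2})$ with $S=2N_2-1+2N_1$, and let $f=\tilde Q_\mu$. By (13) and Section 5.1, we can compute $\mathcal T^g_N[f]$ for every $g$ and every $N>N_2$.

Only finitely many moments matter. So we may write $g=\sum_{\alpha\in\mathcal A}w_\alpha\,\mathrm{ev}_\alpha$, a combination of evaluations at poly many positive integers, with all $w_\alpha\neq0$.

*Freezing variables.* Let $y_1,\dots,y_{N_0}$ be distinct negative rationals, with $N_0=|\mu|$. Put
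$$g'=\sum_\alpha w_\alpha\prod_i(\alpha-y_i)^{-4}\,\mathrm{ev}_\alpha+\varepsilon\sum_i\mathrm{ev}_{y_i}.$$
Since $\Delta$ vanishes at repeated points,
$$[\varepsilon^{N_0}]\,\mathcal T^{g'}_{N+N_0}[f]=\frac{(N+N_0)!}{N!}\,\Delta(y)^4\,\mathcal T_N^g[f(y+z)].$$
By Lemma 1 we can therefore compute $\mathcal T^g_N[f(X+z)]$ for every $N\ge0$ and every specialization $X$.

*Passing to complements.* Let $\varpi_\alpha=\prod_{\alpha'\in\mathcal A\setminus\{\alpha\}}(\alpha-\alpha')$. If $\mathcal A$ is the disjoint union of $\mathcal U$ and $\mathcal V$, then
$$\Delta(\mathcal U)^4=\Delta(\mathcal A)^4\Delta(\mathcal V)^4\prod_{\alpha\in\mathcal V}\varpi_\alpha^{-4}.$$
Put $\check g=\sum_\alpha(w_\alpha\varpi_\alpha^4)^{-1}\mathrm{ev}_\alpha$ and $N'=\#\mathcal A-N_1$. Summing over subsets $\mathcal U$ of size $N_1$ gives
$$\frac{\mathcal T^g_{N_1}[f(X-z)]}{N_1!}=\Delta(\mathcal A)^4\prod_\alpha w_\alpha\cdot\frac{\mathcal T^{\check g}_{N'}[f((X-\mathcal A)+z)]}{N'!}.$$
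If $N'<0$, the left side is zero. So we can compute $\mathcal T^g_{N_1}[f(X-z)]$.

Finally choose $X$ with $[t^{j+1}]\tilde G_X=g_2(v^j)$. We have $\tilde G_{X-z}(t)=\tilde G_X(t)\prod_i(1-z_it)^2$. Formula (13), with the empty partition, $N=N_2$ and $L=S$, then reads
$$d_{N_2}\,f(X-z)=g_2^{\otimes N_2}\Big(\Delta(v)^4\prod_{i,j}(v_j-z_i)^2\Big).$$
Hence $\mathcal Z=d_{N_2}\mathcal T^{g_1}_{N_1}[f(X-z)]$, which we can compute.

### 5.3. From the two-component integral to the permanent

We show that $\mathcal Z$ can simulate products of operators on a bosonic Fock space, and that commutators of these operators generate cubic terms. Generating gates by commutators is a familiar device in quantum computation [27].

Let $u^s_k$, for $s=1,2$ and $k\in\mathbb Z\setminus\{0\}$, satisfy
$$[u^s_k,u^t_l]=k\,\omega_{st}\,\delta_{k+l,0},\qquad\omega_{11}=\omega_{22}=1,\qquad\omega_{12}=\omega_{21}=\tfrac12 .$$
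They act on $\mathcal F=\mathbb Q[u^s_{-k}:k>0]$, by multiplication for negative indices and as derivations for positive ones. Give $u^s_{-k}$ degree $k$, and let $\langle\mathsf A\rangle$ be the constant term of $\mathsf A\cdot1$.

For fixed $s$, the space $\mathcal F$ is a tensor product, and the $u^s_k$ act on one factor only. That factor is the ring of symmetric functions, with $u^s_{-k}=p_k$ and $u^s_k=k\,\partial/\partial p_k$. For $x=(x_1,\dots,x_m)$ define
$$\Gamma^s(x)=\exp\Big(2\sum_{k>0}\frac{u^s_{-k}\,p_k(x)}k\Big)\exp\Big(-2\sum_{k>0}\frac{u^s_k\,p_k(1/x)}k\Big),\qquad \mathsf S^s_m=\frac{\mathrm{CT}[\delta_m\Gamma^s]}{d_m}.$$
The operator $\mathsf S^s_m$ preserves degree and fixes $1$.

**Lemma 3.** *For a Schur function $s_\lambda$ with $|\lambda|\le m$,*
$$\mathsf S_m s_\lambda=(-1)^{|\lambda|}s_{\lambda'}\prod_{(i,j)\in\lambda}\frac{m+\frac12+i-j}{m-\frac12+i-j}.\tag{14}$$

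*Proof.* We use the boson–fermion correspondence [28]. The function $s_\lambda$ is the wedge with occupied sites $\lambda_i-i$. Let $\psi_k$ fill the site $k$, and put $\psi(x)=\sum_k\psi_kx^k$. On charge zero, and up to the shift to charge $2m$,
$$\prod_{i=1}^m\psi'(x_i)\psi(x_i)=\Delta(x)^4\,\Gamma(x).$$
Taking the coefficient of $\prod_ix_i^{2m-2}$ gives
$$d_m\mathsf S_m=\Big(\sum_{l<m}(2m-1-2l)\,\psi_{2m-1-l}\psi_l\Big)^m.$$

The empty sites below $m$ are exactly $l_j=j-1-\lambda'_j$ for $1\le j\le m$, and all sites from $m$ on are empty. The $m$-th power must therefore fill each $l_j$ and each mirror site $2m-1-l_j=2m+\lambda_j'-j$. The result is $s_{\lambda'}$ at charge $2m$.

The pairs commute, so we may fill $l_1,\dots,l_m$ first and then the mirror sites in increasing order. Filling $l_j$ passes $\lambda'_j$ occupied sites, which gives the sign $(-1)^{|\lambda|}$. The weight is $m!\prod_j(2m+1-2j+2\lambda'_j)$. Dividing by its value $d_m$ at $\lambda=\emptyset$ gives (14). ∎

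**Lemma 4.** *Let $\mathsf A$ be a product of factors $\mathsf S^s_m$, $\mathsf S^s_{2m}$ and $\exp(f(\xi)u^s_k)$, where $|k|\le K$ and the $f$ are rational polynomials with $f(0)=0$. If $m>KT$, then $\langle\mathsf A\rangle$ modulo $\xi^{T+1}$ can be computed with an oracle for $\mathcal Z$, in time polynomial in $m$, $K$, $T$ and the size of the product.*

*Proof.* Number the factors $\mathsf S$ from right to left, with types $s_j$ and sizes $m_j$. We may assume that both types occur. Write $\omega_{ij}$ for $\omega_{s_is_j}$.

Move all derivations to the right. A variable $x$ of factor $i$ and a variable $y$ of factor $j>i$ produce $(1-x/y)^{4\omega_{ij}}$. The exponentials produce a known scalar, and a known weight $\phi_j(x)$ for each variable of factor $j$. The coefficient of $\xi^r$ in $\phi_j$ is a Laurent polynomial with exponents in $[-Kr,Kr]$.

Up to a known factor, $\langle\mathsf A\rangle$ is thus obtained from $\Psi$ by applying, for each $j$, the form
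$$g^{(j)}(\,\cdot\,)=\mathrm{CT}\big[x^{-n_j}\phi_j(x)\;\cdot\;\big],\qquad n_j=2(m_j-1)+4\sum_{i<j}\omega_{ij}m_i,$$
to exactly $m_j$ variables of type $s_j$. We must enforce these numbers while using only one form for each type.

For $j\le l$ put
$$t_{jl}=2m_j+4\sum_{j<i\le l}\omega_{ij}m_i,\qquad \ell_l(\mathbf k)=\sum_{j\le l}t_{jl}k_j.$$
In (12) take
$$N_s=\sum_{s_j=s}m_j,\qquad g_s=\sum_{s_j=s}\varepsilon^{\sum_{l\ge j}t_{jl}}\,g^{(j)}.$$
With the $\phi_j$ truncated modulo $\xi^{T+1}$, $\mathcal Z$ is a polynomial in $\varepsilon$ and $\xi$, which we interpolate. Group its terms by the numbers $k_j$ of variables to which $g^{(j)}$ is applied. The exponent of $\varepsilon$ is then $\sum_l\ell_l(\mathbf k)$.

Fix $l$, and consider the variables assigned to the indices $j\le l$. The bilinear form $(\mathbf k,\mathbf k')=\sum_{i,j\le l}\omega_{ij}k_ik'_j$ is positive semidefinite. Every monomial of $\Psi$ has degree at least
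$$2(\mathbf k,\mathbf k)-2\sum_{j\le l}k_j$$
in these variables, since this is the degree of the factors that involve only them. Modulo $\xi^{T+1}$, the forms vanish when that degree exceeds
$$\sum_{j\le l}k_jn_j+KT=4(\mathbf k,\mathbf m)-2\sum_{j\le l}k_j-\ell_l(\mathbf k)+KT.$$
Since $\ell_l(\mathbf m)=2(\mathbf m,\mathbf m)$, a nonzero term satisfies
$$\ell_l(\mathbf k)\le\ell_l(\mathbf m)-2(\mathbf k-\mathbf m,\mathbf k-\mathbf m)+KT\le \ell_l(\mathbf m)+KT.$$
Both $\ell_l(\mathbf k)$ and $\ell_l(\mathbf m)$ are multiples of $m>KT$. Hence $\ell_l(\mathbf k)\le\ell_l(\mathbf m)$ for every $l$.

The exponent $\sum_l\ell_l(\mathbf m)$ is therefore attained only if equality holds for all $l$. By triangularity this forces $\mathbf k=\mathbf m$. The coefficient of this power of $\varepsilon$ is $N_1!N_2!/\prod_jm_j!$ times the quantity we need. ∎

*Formal operators.* Modulo $\xi^{T+1}$, only vectors of degree at most $KT$ occur in $\langle\mathsf A\rangle$. By (14), its coefficients are rational functions of $m$, bounded at infinity, with known denominators of poly degree. We interpolate them, expand in $\eta=1/m$, and set $\xi=\eta$.

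We can thus compute, modulo $\eta^{T+1}$, the value $\langle\mathsf A\rangle$ of any product of the formal operators $\mathsf S^s(\eta)$, $\mathsf S^s(\eta/2)$ and $\exp(f(\eta)u^s_k)$. Expanding (14) gives
$$\mathsf S^s(\eta)=\iota_s\exp\big(\eta\mathsf L_s+\eta^2\mathsf W_s+O(\eta^3)\big).$$
Here $\iota s_\lambda=(-1)^{|\lambda|}s_{\lambda'}$, and $\mathsf L$ and $\mathsf W$ are diagonal, with eigenvalues $|\lambda|$ and $\sum_{(i,j)\in\lambda}(j-i)$. Explicitly [29],
$$\mathsf L=\sum_{k>0}u_{-k}u_k,\qquad\mathsf W=\frac12\sum_{i,j>0}\big(u_{-i}u_{-j}u_{i+j}+u_{-i-j}u_iu_j\big),$$
so that, for $n\ne0$,
$$[\mathsf L,u_n]=-n\,u_n,\qquad[\mathsf W,u_n]=-\frac n2\sum_{i\ne0,n}u_iu_{n-i}.\tag{15}$$
The involution $\iota$ commutes with $\mathsf L$ and anticommutes with $\mathsf W$. Therefore
$$\mathsf U_s=\mathsf S^s(\eta)^2=e^{2\eta\mathsf L_s+O(\eta^3)},\qquad \mathsf V_s=\mathsf S^s(\eta/2)\,\mathsf S^s(\eta)=e^{\frac32\eta\mathsf L_s+\frac34\eta^2\mathsf W_s+O(\eta^3)}.$$

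A *word* is a product of the $\mathsf U_s$, the $\mathsf V_s$, the exponentials $\exp(f(\eta)u^s_k)$, and their inverses. Inverses cause no difficulty, since all these factors are $1$ modulo $\eta$. Replace each exponent $-1$ by $t$. Modulo $\eta^{T+1}$ the value is a polynomial in $t$ of degree at most $T$, and we extrapolate it from $t=0,\dots,T$ to $t=-1$.

Say that a word *realizes* $\mathsf X$ *at order* $e$ if it equals $1+\eta^e\mathsf X+O(\eta^{e+1})$. A product of words of equal order realizes the sum. A group commutator realizes the commutator, at the sum of the orders. The word $\mathsf R_s=\mathsf V_s^4\mathsf U_s^{-3}$ realizes $3\mathsf W_s$ at order $2$.

*Quadratic monomials.* Put $\alpha_k=u^1_k$ and $\beta_k=2u^2_k-u^1_k$. These two families commute, and $[\beta_k,\beta_{-k}]=3k$. By (15),
$$[\mathsf W_2,u^2_n]=-\frac n8\sum_{i\ne0,n}\big(\alpha_i\alpha_{n-i}+2\alpha_i\beta_{n-i}+\beta_i\beta_{n-i}\big).$$
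Under $\operatorname{ad}\mathsf L_1$ the three kinds of terms have eigenvalues $-n$, $-i$ and $0$.

Let $j$, $l$ and $n=j+l$ be nonzero, with $|j|,|n|\le J$. Let $\chi$ be the polynomial of degree $2J$ that equals $-4/n$ at $-j$ and vanishes at the other integers of $[-J,J]$. Then
$$\mathsf X_{j,l}=\chi(\operatorname{ad}\mathsf L_1)\,[\mathsf W_2,u_n^2]$$
equals $\alpha_j\beta_l$ plus terms $\alpha_i\beta_{n-i}$ with $|i|>J$. So it agrees with $\alpha_j\beta_l$ on vectors of degree at most $J-|n|$.

To realize $\mathsf X_{j,l}$, note that
$$\frac{\eta^{2J}}3\,\chi\Big(\frac{\operatorname{Ad}\mathsf U_1-1}{2\eta}\Big)(\operatorname{Ad}\mathsf R_2-1)\,u^2_n=\eta^{2J+2}\mathsf X_{j,l}+O(\eta^{2J+3}).$$
The left side is a sum of $O(J)$ terms $f_i(\eta)\,\mathsf C_iu^2_n\mathsf C_i^{-1}$, with polynomials $f_i$ and words $\mathsf C_i$ of length $O(J)$. Hence the word
$$\prod_i\mathsf C_i\exp\big(\eta^{2J+3}f_i(\eta)u_n^2\big)\mathsf C_i^{-1}$$
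realizes $\mathsf X_{j,l}$ at order $4J+5$.

*Cubic monomials.* Let $l_1,l_2,l_3$ have the same sign and absolute value at least $3$. By (15),
$$\big[\alpha_1\beta_{l_1},[\alpha_1\beta_{l_2},[\alpha_{-2}\beta_{l_3},3\mathsf W_1]]\big]=-6\,\beta_{l_1}\beta_{l_2}\beta_{l_3}.$$
Three group commutators with $\mathsf R_1$ thus give a word of poly size that realizes this monomial on vectors of low degree. The order $e=3(4J+5)+2$ is the same for all such monomials.

*The permanent.* Let $M$ be an $r\times r$ matrix with entries $0$ and $1$. Let $i^+$ be the cyclic successor of $i$ in $\{1,\dots,r\}$, and put
$$\mathsf X=\sum_{i}\beta_{3i}\,\beta_{3i+1}\,\beta_{3i^++2},\qquad \mathsf Y=\sum_{i,j}M_{ij}\,\beta_{-3i}\,\beta_{-3j-1}\,\beta_{-3i-2}.$$
Every monomial of $\mathsf Y^r$ has equal degrees in $\beta_{-3i}$ and $\beta_{-3i-2}$. A term of $\mathsf X^r$ that uses the $i$-th summand $k_i$ times therefore contributes to $\langle\mathsf X^r\mathsf Y^r\rangle$ only if $k_{i^+}=k_i$ for all $i$. This means that all $k_i=1$, and so
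$$\langle\mathsf X^r\mathsf Y^r\rangle=r!^2\operatorname{per}(M)\prod_{l=3}^{3r+2}(3l).$$

Take $J=50r^2$. All vectors that occur here, including those inside the commutators, have degree at most $36r^2$, and $|n|\le7r^2$. So we have words $\mathsf A$ and $\mathsf B$ of poly size that realize $-6\mathsf X$ and $-6\mathsf Y$ at order $e$ on all these vectors.

Modulo $\eta^{2re+1}$, the value $\langle\mathsf A^t\mathsf B^{t'}\rangle$ is a polynomial in $t$ and $t'$ of degree at most $2r$, which we interpolate. Since $\mathsf A^t=\sum_i\binom ti(\mathsf A-1)^i$, and likewise for $\mathsf B$,
$$[\eta^{2re}\,t^r\,t'^{\,r}]\,\langle\mathsf A^t\mathsf B^{t'}\rangle=\frac{36^r\langle\mathsf X^r\mathsf Y^r\rangle}{r!^2}=36^r\operatorname{per}(M)\prod_{l=3}^{3r+2}(3l).$$
This computes the permanent in polynomial time. It completes the proof of Theorem 4, and hence of Theorem 3. ∎

## 6. Scope of the results

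Theorems 2 and 3 show that, unless $\mathrm P=\mathrm P^{\#\mathrm P}$, Wilks' test is the only one of the four whose power is computable in polynomial time against all alternatives. With Remark 1, they also settle Roy's test in all five cases of James's classification. The two covariance cases are polynomial. The three noncentral cases are #P-hard in general and polynomial for bounded rank.

The hardness results are worst-case statements about high precision, and the hard instances have unbounded rank. The algorithms use multiprecision arithmetic. We have proved that their cost is polynomial, but have not optimized or implemented them.
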